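\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[An Abacus Proof of K.~Saito's Conjecture]
{An Abacus Proof of K.~Saito's Conjecture for Nonnegative Eta Products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof that K.~Saito's eta products have
nonnegative Fourier coefficients, a theorem of Berkovich and Garvan.
Their multidimensional theta function identity turns out to be Littlewood's
core--quotient bijection with one bead of the abacus marked. The only
other ingredient is the $q$-binomial theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $\tau$ in the upper half-plane put $q=\exp(2\pi i\tau)$, and write
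Dedekind's eta function as
\[
\eta(\tau)=q^{1/24}E(q),\qquad E(q):=\prod_{n=1}^\infty(1-q^n).
\]
Let $\phi$ and $\mu$ be the functions of Euler and M\"obius. Our subject is
the following result, conjectured by K.~Saito \cite{S}.

\begin{theorem}\label{thm:saito}
{\rm (Berkovich and Garvan \cite{BG1}, \cite{BG2})}
For every integer $N\ge1$, all Fourier coefficients of
\begin{equation}\label{eq:SN}
S_N(\tau):=\frac{\eta(N\tau)^{\phi(N)}}{\prod_{d\mid N}\eta(d\tau)^{\mu(d)}}
\end{equation}
are nonnegative.
\end{theorem}

Before their work, Saito had settled several small $N$, Ibukiyama \cite{I}
the prime powers, and Saito and Yasuda the case $\gcd(N,6)>1$; see
\cite[\S1]{BG1}. A related conjecture of Saito, on regular systems of weights,
was proved by Yasuda \cite{Yas}.

Berkovich and Garvan deduce Theorem \ref{thm:saito} from Littlewood's
generating function for cores and from a product formula for a
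multidimensional theta function. To prove the latter they find a functional
equation by changing variables in the lattice sum, evaluate the sum at roots of
unity, and apply a lemma on the number of zeros of a theta function. The value
at $1$ is supplied by an identity of Klyachko \cite{K}, \cite{GKS}. Rosengren
noticed that the formula also follows from Macdonald's identity of type $A$;
see \cite[\S1]{BG2}. We show that these steps can all be dropped, because the
bijection that gives the first ingredient gives the second as well.

Let $\N=\{0,1,2,\dots\}$. A \emph{bead set} is a set of integers
$B=\{b_0<b_1<\cdots\}$ with $b_i=i$ for all large $i$. Its \emph{size} is
\[
\abs{B}:=\sum_{i\ge0}(i-b_i).
\]
The nonzero terms of this sum form a partition, and each partition arises
once. For $a\ge1$, an \emph{$a$-core} is a bead set of the form
\begin{equation}\label{eq:core}
K=\bigcup_{j=0}^{a-1}(k_j+a\N),\qquad k_j\equiv j\pmod a.
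\end{equation}
This is the usual abacus description of cores \cite[\S2.7]{JK}, and we take it
as the definition.

\begin{theorem}\label{thm:cores}
Let $a\ge1$. With $K$ running over the $a$-cores \eqref{eq:core},
\begin{align}
T_a(q)&:=\sum_K q^{\abs{K}}=\frac{E(q^a)^a}{E(q)},\label{eq:T}\\
C_a(z;q)&:=\sum_K q^{\abs{K}}\left(z^{k_0}+\dots+z^{k_{a-1}}\right)
=E(q)E(q^a)^{a-2}\,\frac{[z^a;q^a]_\infty}{[z;q]_\infty}.\label{eq:C}
\end{align}
\end{theorem}

We prove Theorem \ref{thm:cores} in Section \ref{sec:cores} and
Theorem \ref{thm:saito} in Section \ref{sec:saito}. Neither section uses a
quadratic form or any complex analysis. In Section \ref{sec:theta}, which is
not needed for Saito's conjecture, we write \eqref{eq:T} and \eqref{eq:C} in
coordinates and recover the identities of Klyachko and of Berkovich and Garvan.

Equation \eqref{eq:T} and the bijection behind it are due to Littlewood
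\cite{L}; see also \cite{JK}, \cite{GKS}. The count \eqref{eq:G} of all
partitions with a marked bead is the one-point function of Bloch and Okounkov
\cite{BO}, and our computation of it is in substance theirs. The same
$q$-binomial expansion occurs, for another purpose, in \cite[\S4]{BG2}.
Yang \cite{Yang} has computed the $n$-point functions of cores by means of the
topological vertex, and the case $n=1$ of his formula is equivalent to
\eqref{eq:C}. The factorizations in Section \ref{sec:saito} are those of
\cite[\S3]{BG1}, arranged as an induction. Our contribution is the derivation
of \eqref{eq:C} by carrying the marked bead through Littlewood's bijection.

\subsection*{Notation}
For $0\le n\le\infty$ we write
\[
(z;q)_n=\prod_{0\le j<n}(1-zq^j),\qquad
[z;q]_\infty=(z;q)_\infty(q/z;q)_\infty.
\]
Until Section \ref{sec:theta}, series in $z$ and $q$ are formal power series
in $z$ and $y:=q/z$. Sums over bead sets make sense in this ring. Indeed,
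$b\ge-\abs{B}$ for $b\in B$, so $q^{\abs{B}}z^b=y^{\abs{B}}z^{\abs{B}+b}$ has
nonnegative exponents, and there are only finitely many bead sets of each size.

\section{Proof of Theorem \ref{thm:cores}}\label{sec:cores}

We count bead sets, unmarked and with one bead marked, in two ways. Let
\[
P(q):=\sum_B q^{\abs{B}},\qquad
G(z;q):=\sum_B q^{\abs{B}}\sum_{b\in B}z^b,
\]
where $B$ runs over all bead sets.

The first count is by the gaps $m_j=b_j-b_{j-1}-1$ $(j\ge1)$. These are
arbitrary nonnegative integers, almost all zero, and
\[
b_i=i-\sum_{j>i}m_j,\qquad \abs{B}=\sum_{j\ge1}jm_j.
\]
Summing over each $m_j$ gives $P(q)=1/E(q)$ and
\begin{equation}\label{eq:G}
G(z;q)=\sum_{i\ge0}\frac{z^i}{(q;q)_i\,(q^{i+1}/z;q)_\infty}
=\frac1{(q/z;q)_\infty}\sum_{i\ge0}\frac{(q/z;q)_i}{(q;q)_i}\,z^i
=\frac{E(q)}{[z;q]_\infty}.
\end{equation}
The last step is the case $q=yz$ of the $q$-binomial theorem
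\cite[Thm.~2.1]{A},
\[
\sum_{i\ge0}\frac{(y;q)_i}{(q;q)_i}\,z^i=\frac{(yz;q)_\infty}{(z;q)_\infty}.
\]
(To prove it, call the right side $f(z)$ and compare coefficients of $z^i$ in
$(1-z)f(z)=(1-yz)f(qz)$.)

The second count is by residue classes modulo $a$. Consider any $B\subset\Z$
that is bounded below and contains all large integers. It is a bead set
exactly when, for large $L$, it has $L$ elements less than $L$, and then
\begin{equation}\label{eq:size}
\abs{B}=\sum_{0\le i<L}i-\sum_{b\in B,\ b<L}b.
\end{equation}
For $0\le j<a$, list the elements of $B$ congruent to $j$ as $c_0<c_1<\cdots$.
For large $i$ the difference $c_i-ai$ has a constant value $k_j$, and this is
the only integer for which $B_j=\{(c_i-k_j)/a:i\ge0\}$ is a bead set. Thus the
sets under consideration are given, once each, by
\begin{equation}\label{eq:split}
B=\bigcup_{j=0}^{a-1}(k_j+aB_j),
\end{equation}
with arbitrary integers $k_j\equiv j\pmod a$ and arbitrary bead sets $B_j$.
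Now $B$ is obtained from $K=\bigcup_j(k_j+a\N)$ by moving finitely many
elements to the left, through a total distance $a\sum_j\abs{B_j}$. For large
$L$ this does not change the number of elements less than $L$. Hence $B$ is a
bead set if and only if $K$ is, and then by \eqref{eq:size}
\begin{equation}\label{eq:add}
\abs{B}=\abs{K}+a\left(\abs{B_0}+\dots+\abs{B_{a-1}}\right).
\end{equation}
So $B\mapsto(K,B_0,\dots,B_{a-1})$ is a bijection from bead sets to tuples
made up of an $a$-core and $a$ bead sets.

To mark a bead of $B$ is to choose $j$ and mark a bead of $B_j$. That is, by
\eqref{eq:split},
\[
\sum_{b\in B}z^b=\sum_{j=0}^{a-1}z^{k_j}\sum_{b\in B_j}z^{ab}.
\]
We use \eqref{eq:add} and sum over $K,B_0,\dots,B_{a-1}$ independently. An
unmarked $B_j$ contributes $P(q^a)$ and a marked one contributes $G(z^a;q^a)$,
so
\begin{align}
P(q)&=T_a(q)\,P(q^a)^a,\label{eq:unmarked}\\
G(z;q)&=C_a(z;q)\,G(z^a;q^a)\,P(q^a)^{a-1}.\label{eq:marked}
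\end{align}
Substituting $P=1/E$ and \eqref{eq:G}, we obtain \eqref{eq:T} and
\eqref{eq:C}. \qed

\section{Proof of K.~Saito's Conjecture}\label{sec:saito}

Since $\sum_{d\mid(n,N)}\mu(d)$ is $1$ if $(n,N)=1$ and $0$ otherwise,
\[
U_N(q):=\prod_{d\mid N}E(q^d)^{\mu(d)}
=\prod_{\substack{n\ge1\\(n,N)=1}}(1-q^n).
\]
The eta product \eqref{eq:SN} is a power of $q$ times
\[
\widetilde S_N(q):=E(q^N)^{\phi(N)}/U_N(q).
\]
The series $T_a$ and $C_a$ have nonnegative coefficients by their definitions.
We show by induction on $N$ that the same holds for $\widetilde S_N$, starting
from $\widetilde S_1=1$. Let $N=pM$, where $p$ is the least prime factor of
$N$. If $M=1$ then $\widetilde S_N=T_p$ by \eqref{eq:T}. For $M>1$ there are
two cases.

\medskip\noindent
{\it Case 1.} $p\mid M$. Here $U_N=U_M$ and $\phi(N)=p\,\phi(M)$. By
\eqref{eq:T},
\[
\widetilde S_N(q)=T_p(q^M)^{\phi(M)}\,\widetilde S_M(q),
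\]
and the induction hypothesis applies.

\medskip\noindent
{\it Case 2.} $p\nmid M$. Here $U_N(q)=U_M(q)/U_M(q^p)$ and
$\phi(N)=(p-1)\phi(M)$. Every prime factor of $M$ exceeds $p$, so $M$ is odd.
Pairing the residues $r$ and $M-r$ gives
$U_M(q)=\prod_r[q^r;q^M]_\infty$, where $r$ runs over the $\phi(M)/2$ integers
prime to $M$ with $0<r<M/2$. By \eqref{eq:T} and \eqref{eq:C},
\[
\widetilde S_N(q)
=\prod_r E(q^{pM})^{2p-2}\,
\frac{[q^{pr};q^{pM}]_\infty}{[q^r;q^M]_\infty}
=\prod_r T_p(q^M)\,C_p(q^r;q^M).
\]
The substitution is legitimate, since it sends $z$ and $y$ to the positive
powers $q^r$ and $q^{M-r}$. Every factor on the right has nonnegative
coefficients, and Theorem \ref{thm:saito} is proved. \qed

\section{The Theta Function Identities}\label{sec:theta}

Let $\Lambda$ be the set of $\vec n=(n_0,\dots,n_{a-1})\in\Z^a$ with
$n_0+\dots+n_{a-1}=0$, and put
\[
Q(\vec n):=\sum_{j=0}^{a-1}\left(\frac a2\,n_j^2+jn_j\right).
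\]

\begin{cor}\label{cor:theta}
{\rm (Klyachko \cite{K}; Berkovich and Garvan \cite[Thm.~1.1]{BG1})}
If $a\ge2$, $\abs{q}<1$ and $z\ne0$, then
\begin{gather}
\sum_{\vec n\in\Lambda}q^{Q(\vec n)}=\frac{E(q^a)^a}{E(q)},\label{eq:kly}\\
\sum_{\vec n\in\Lambda}q^{Q(\vec n)}
\Bigl(z^{-an_{a-1}}+\sum_{j=1}^{a-1}z^{an_j+j}\Bigr)
=E(q)E(q^a)^{a-2}\,\frac{[z^a;q^a]_\infty}{[z;q]_\infty},\label{eq:bg}
\end{gather}
where the removable singularities on the right are filled in.
\end{cor}

\begin{proof}
Write $k_j=an_j+j$ in \eqref{eq:core}. For large $L$ the set $K$ has
$\sum_j(L-n_j)$ elements less than $aL$, so it is a bead set exactly when
$\vec n\in\Lambda$. In that case \eqref{eq:size} gives
\[
\abs{K}=\sum_{j=0}^{a-1}\Bigl(\sum_{i=0}^{L-1}(ai+j)
-\sum_{i=n_j}^{L-1}(ai+j)\Bigr)
=\sum_{j=0}^{a-1}\left(\frac a2\,n_j(n_j-1)+jn_j\right)=Q(\vec n).
\]
Thus \eqref{eq:T} is \eqref{eq:kly}, and \eqref{eq:C} is \eqref{eq:bg} with
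$z^{an_0}$ in place of $z^{-an_{a-1}}$, which is the form stated in
\cite{BG2}. The two forms agree because
$\vec n\mapsto(-n_{a-1},\dots,-n_0)$ is an involution of $\Lambda$ that
preserves $Q$.

Finally, these formal identities hold numerically. For $\abs{q}<1$ and
$z\ne0$ the lattice sums converge absolutely, and so does the expansion of
\[
\frac{[z^a;q^a]_\infty}{[z;q]_\infty}
=\prod_{n\ge1}\Bigl(\sum_{s=0}^{a-1}z^sq^{s(n-1)}\Bigr)
\Bigl(\sum_{s=0}^{a-1}z^{-s}q^{sn}\Bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A}
G.~E.~Andrews,
\emph{The Theory of Partitions},
Addison-Wesley, Reading, MA, 1976.

\bibitem{BG1}
A.~Berkovich and F.~G.~Garvan,
\textit{K.~Saito's conjecture for nonnegative eta products},
arXiv:math/0607606.

\bibitem{BG2}
A.~Berkovich and F.~G.~Garvan,
\textit{K.~Saito's conjecture for nonnegative eta products and analogous
results for other infinite products},
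J. Number Theory \textbf{128} (2008), 1731--1748; arXiv:math/0702027.

\bibitem{BO}
S.~Bloch and A.~Okounkov,
\textit{The character of the infinite wedge representation},
Adv. Math. \textbf{149} (2000), 1--60.

\bibitem{GKS}
F.~Garvan, D.~Kim and D.~Stanton,
\textit{Cranks and $t$-cores},
Invent. Math. \textbf{101} (1990), 1--17.

\bibitem{I}
T.~Ibukiyama,
\textit{Positivity of eta products---a certain case of K.~Saito's conjecture},
Publ. Res. Inst. Math. Sci. \textbf{41} (2005), 683--693.

\bibitem{JK}
G.~James and A.~Kerber,
\emph{The Representation Theory of the Symmetric Group},
Addison-Wesley, Reading, MA, 1981.

\bibitem{K}
A.~A.~Klyachko,
\textit{Modular forms and representations of symmetric groups},
J. Soviet Math. \textbf{26} (1984), 1879--1887.

\bibitem{L}
D.~E.~Littlewood,
\textit{Modular representations of symmetric groups},
Proc. Roy. Soc. London Ser. A \textbf{209} (1951), 333--353.

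\bibitem{S}
K.~Saito,
\textit{Nonnegativity of Fourier coefficients of eta-products} (Japanese),
in ``Proceedings of the Second Spring Conference on Automorphic Forms and
Related Subjects,'' Hamamatsu, 2003.

\bibitem{Yang}
C.~Yang,
\textit{The $n$-point function of $t$-core partitions and topological vertex},
arXiv:2604.14542.

\bibitem{Yas}
S.~Yasuda,
\textit{Non-negativity of the Fourier coefficients of eta products associated
to regular systems of weights},
Publ. Res. Inst. Math. Sci. \textbf{46} (2010), 549--563.

\end{thebibliography}

\end{document}
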